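# Extension of traces for higher order and fractional Sobolev maps into manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le p<\infty$ and $1<sp<n$, we determine the bounded smooth domains $\Omega\subset\mathbb R^n$ and closed manifolds $N$ for which every $N$-valued map in the trace space of $W^{s,p}(\Omega)$ extends to a map in $W^{s,p}(\Omega,N)$. On a ball, the condition is that $\pi_1(N),\dots,\pi_{[sp]-2}(N)$ are finite and $\pi_{[sp]-1}(N)=0$. Compatible normal derivatives can then be prescribed as well, with a linear energy bound. For arbitrary $N$, we also show that the extendability of given data depends on $(s,p)$ only through $sp$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary, and let $N\subset\mathbb R^\nu$ be a smooth closed connected submanifold. For $1\le p<\infty$ and real $s>1/p$, set
$$W^{s,p}(\Omega,N)=\{u\in W^{s,p}(\Omega,\mathbb R^\nu):u(x)\in N\text{ a.e.}\},\qquad E_{s,p}(u)=\|u-u_\Omega\|^p_{W^{s,p}(\Omega)}.$$
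Here $u_\Omega$ is the mean of $u$, and the Slobodeckij norm is used when $s\notin\mathbb N$. We write $W_0^{s,p}$ for the closure of $C_c^\infty(\Omega)$.

The traces of $W^{s,p}(\Omega)$ form the Besov space $B^{s-1/p}_{p,p}(\partial\Omega)$, and the usual extension by convolution preserves boundedness (see [T], [L]). The *extension problem* asks whether an $N$-valued trace has an $N$-valued extension.

In higher order Dirichlet problems, normal derivatives are prescribed too. Fix $\delta>0$ and $P\in C_c^\infty(\mathbb R^\nu,\mathbb R^\nu)$ such that $P$ is the nearest point projection onto $N$ on $\{\operatorname{dist}(\cdot,N)\le5\delta\}$. We call $v\in W^{s,p}\cap L^\infty(\Omega,\mathbb R^\nu)$ a *datum* if its trace takes values in $N$. An *extension* of $v$ is a map
$$u\in W^{s,p}(\Omega,N)\quad\text{with}\quad u-P(v)\in W^{s,p}_0.$$
Thus $u$ has the trace of $v$ and the normal derivatives of $P(v)$. Applying $P$ enforces the compatibility conditions. For $s=2$, it replaces the normal derivative by its component tangent to $N$.

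For $s=1$ the problem goes back to Hardt–Lin [HL], who solved it for $([p]-1)$-connected targets by projecting an unconstrained extension onto $N$. Topological obstructions were found in [HL], by Bethuel–Demengel [BD] and by Isobe [I]. Analytical obstructions, caused by infinite homotopy groups, were found in [BD] and by Bethuel [B]; see also Mironescu–Van Schaftingen [MiV]. Van Schaftingen [V] completed the case $s=1$ by proving that there are no other obstructions.

For $s\ne1$, the results known to us concern special targets. In their work on the regularity of biharmonic maps, Hong–Wang [HW] showed that the projection method works in $W^{2,2}$ for $N=S^k$, $k\ge4$. Gastel [Ga] treated $W^{m,2}$ and $(2m-1)$-connected targets. For circle-valued maps we refer to [BM3]. This leaves the following question:

*For which $s$, $p$, $\Omega$ and $N$ does every $N$-valued trace extend to a map in $W^{s,p}(\Omega,N)$?*

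For $sp\ge n$ the answer is purely topological (Remark 4.4). To state it in the remaining range, fix a smooth triangulation $X$ of $\overline\Omega$, and denote skeleta by superscripts.

**Theorem A.** *Let $1<sp<n$ and $\ell=[sp]$. The following are equivalent.*

*(a) Every $g\in B^{s-1/p}_{p,p}(\partial\Omega,N)$ is the trace of a map in $W^{s,p}(\Omega,N)$.*

*(b) Every datum $v$ has an extension $u$ with $E_{s,p}(u)\le CE_{s,p}(v)$, where $C$ depends only on $s,p,\Omega,N$ and a bound for $\|v\|_{L^\infty}$.*

*(c) The groups $\pi_j(N)$, $1\le j\le\ell-2$, are finite, and*
$$\text{every continuous map }(\partial X)^{\ell-1}\to N\text{ extends continuously to }X^\ell.\tag{T}$$

*If $\Omega$ is a ball, (T) is equivalent to $\pi_{\ell-1}(N)=0$.*

For example, on $B^n$ with $n\ge5$, all Dirichlet data for biharmonic maps admit a competitor of finite Hessian energy exactly when $\pi_1(N)$ and $\pi_2(N)$ are finite and $\pi_3(N)=0$.

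Our starting point is the extension lemma of [HW]. There, two derivatives of a singular projection cost two powers of the distance to its singular set. This is affordable in $W^{2,2}$ when the codimension exceeds $4$ and the position of the projection is chosen by Fubini's theorem. A general target has no such projection. We therefore project in the domain, as Federer–Fleming [FF] do, onto the $\ell$-skeleton of a Whitney triangulation. The singular set has codimension $\ell+1>sp$, and the correction to the unconstrained extension is a sum of smooth bumps whose cost depends only on $sp$.

When (c) fails, one still wants to know which data extend. The same construction shows that the order of differentiability plays no role in this.

**Theorem B.** *Let $\Omega$ and $N$ be arbitrary, $1\le p,p'<\infty$ and $sp=s'p'>1$. If a datum $v\in W^{s,p}$ has the same trace as some $V\in W^{s',p'}(\Omega,N)$, then $v$ has an extension $u\in W^{s,p}(\Omega,N)$ with*
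$$E_{s,p}(u)\le C\big(E_{s,p}(v)+E_{s',p'}(V)\big).$$
*Here $C$ depends only on the exponents, $\Omega$, $N$ and a bound for $\|v\|_{L^\infty}$.*

For $s\ge1$ we have $W^{s,p}\cap L^\infty\subset W^{1,sp}$, and so for every target
$$\operatorname{tr}W^{s,p}(\Omega,N)=B^{s-1/p}_{p,p}(\partial\Omega,N)\cap\operatorname{tr}W^{1,sp}(\Omega,N).$$
Descriptions of first order traces, such as those in [I] and [MaV], therefore carry over to higher order.

The case $s=1$ of Theorem A is due to Van Schaftingen and the authors cited above. Section 3 adapts his strategy of enlarging the set of bad cells and then using the finiteness of the homotopy groups. The examples in Section 5 adapt those of [HL], [BD] and [B]. Smoothing at a variable scale is familiar from [BPV], and Lemma 4.2 is a continuous analogue of the mesh refinement estimate of [BDD]. None of these results is assumed.

Section 2 contains the extension lemma. Theorems A and B are proved in Sections 3 and 4. The two examples needed for the necessity of (c) are postponed to Section 5, which also gives an energy bound for $Q$-minimizers.

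## 2. The extension lemma

Throughout the paper,
$$q=sp>1,\qquad \ell=\min\{[q],n\},\qquad k=[s]+1,\qquad d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega).$$
We fix a datum $v$. Constants $c,C>0$ may depend on the exponents, $\Omega$, $N$ and a bound for $\|v\|_{L^\infty}$.

Choose $0<\alpha<\min\{s,1\}$, with $\alpha<s'$ as well in Section 4. Put $\tau=q/\alpha$ and
$$G(h)=\int_\Omega\int_\Omega\frac{|h(x)-h(y)|^\tau}{|x-y|^{n+q}}\,dx\,dy.$$
We use three standard facts. For maps with a given $L^\infty$ bound, the Gagliardo–Nirenberg inequality [BM2] gives
$$G(h)\le CE_{s,p}(h).\tag{2.1}$$
On the same set of maps, $h\mapsto P(h)$ is continuous in $W^{s,p}$ and satisfies ([BM1], [MS])
$$E_{s,p}(P(h))\le CE_{s,p}(h).\tag{2.2}$$
Finally, if $h\in W^{\alpha,\tau}(\Omega)$ has zero trace, Hardy's inequality [D] gives
$$\int_\Omega|h|^\tau d^{-q}\,dx\le CG(h).\tag{2.3}$$

We begin by smoothing the datum inside $\Omega$.

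**Lemma 2.1.** *There is $w\in C^\infty(\Omega,\mathbb R^\nu)$ such that $P(w)-P(v)\in W_0^{s,p}$, $E_{s,p}(P(w))\le CE_{s,p}(v)$, and*
$$|\nabla^jw|\le C_jd^{-j}\quad(j\ge0),\tag{2.4}$$
$$|w(x)-\zeta|\le Cd(x)^{-n}\int_{B(x,d(x)/4)}|v-\zeta|\quad(x\in\Omega,\ \zeta\in\mathbb R^\nu),\tag{2.5}$$
$$\int_\Omega\big(|w-v|^\tau+\operatorname{dist}(w,N)^\tau\big)d^{-q}\,dx\le CE_{s,p}(v).\tag{2.6}$$

*Proof.* Take $\beta\in C_c^\infty(\mathbb R^n)$ with $|\nabla\beta|\le1/2$ and with $cd\le\beta\le d/4$ on $\Omega$. Take $\phi\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders $1,\dots,k$. Set
$$w(x)=\int v(x+\beta(x)z)\phi(z)\,dz.$$
A change of variables gives (2.4) and (2.5).

For $|z|\le1$, the maps $x\mapsto x+\beta(x)z$ are uniformly smooth diffeomorphisms of $\mathbb R^n$ sending $\Omega$ into itself. So $v\mapsto w$ is bounded on $W^{s,p}$ and on $L^\infty$. It preserves constants, and (2.2) gives the energy bound.

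If $v\in C^\infty(\overline\Omega)$, then $P(w)-P(v)$ is smooth on $\overline\Omega$, and it is $O(d^{k+1})$ by Taylor's formula. Hence it lies in $W_0^{k,p}\subset W_0^{s,p}$. For general $v$, approximate by uniformly bounded smooth maps and use the continuity of composition.

Taking $\zeta=v(x)$ in (2.5) and applying Jensen's inequality gives $\int|w-v|^\tau d^{-q}\le CG(v)$. Now apply (2.3) to $\operatorname{dist}(v,N)$ and use (2.1). This proves (2.6). ∎

By (2.4), we can fix $0<\kappa\le1/20$ such that
$$|w(x)-w(y)|\le\delta/2\quad\text{whenever }|x-y|\le4\kappa d(y).\tag{2.7}$$

We shall use the following partitions of unity (see [Ho, §1.4]). Let $\rho\ge0$ be bounded and $1$-Lipschitz on $\mathbb R^n$, and let $0<\varepsilon\le1/10$. There are balls $B_i=B(x_i,r_i)$ with $r_i=\varepsilon\rho(x_i)>0$ and bounded overlap, and nonnegative $\psi_i\in C_c^\infty(B_i)$, such that
$$\sum_i\psi_i=1\text{ on }\{\rho>0\},\qquad|\nabla^j\psi_i|\le C_jr_i^{-j}.\tag{2.8}$$

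**Lemma 2.2.** *Let $B_i$ be balls of bounded overlap and bounded radii $r_i$, with $\sum r_i^{n-q}<\infty$. Let $\varphi_i\in C_c^\infty(B_i)$ satisfy $|\nabla^j\varphi_i|\le Cr_i^{-j}$ for $0\le j\le k$. Then $\sum\varphi_i$ converges in $W^{s,p}(\mathbb R^n)$, and*
$$\Big\|\sum\varphi_i\Big\|^p_{W^{s,p}}\le C\sum r_i^{n-q}.$$

*Proof.* By scaling, $\|\varphi_i\|^p_{W^{s,p}}\le Cr_i^{n-q}$. Each integrand in the norm involves one point or a pair of points, and boundedly many balls contain one of these points. Hence $\|\sum\varphi_i\|^p\le C\sum\|\varphi_i\|^p$ for every finite subfamily. Both assertions follow. ∎

Fix a locally finite triangulation $K$ of $\Omega$ whose simplices fall into finitely many similarity classes and satisfy
$$c\,r_\sigma\le\operatorname{diam}\sigma\le\kappa r_\sigma\quad(\dim\sigma\ge1),\qquad\text{where }r_\sigma=\min_\sigma d.$$
It is obtained from fine dyadic Whitney cubes by coning their faces from the centres, in order of increasing dimension. Simplices are taken to be closed. Each ball $B(x,3d(x)/4)$ meets boundedly many of them.

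Let $S=|K^\ell|$, and let $\omega$ be the measure $d^{\,n-\ell}\mathcal H^\ell$ on $S$. Then
$$c\,d(y)^{n-\ell}r^\ell\le\omega(B(y,r))\le Cd(y)^{n-\ell}r^\ell\qquad(y\in S,\ r\le d(y)/2).\tag{2.9}$$
For a continuous map on a subset of $\mathbb R^n$, $|\nabla f|(y)$ will denote the pointwise Lipschitz constant $\limsup_{z\to y}|f(z)-f(y)|/|z-y|$.

We next define the singular projection onto $S$. An $n$-simplex of the barycentric subdivision of $K$ has vertices $b_0,\dots,b_n$, where $b_i$ is the barycentre of an $i$-simplex. For a point $x=\sum t_ib_i$ of it, put
$$\mu(x)=\sum_{i\le\ell}t_i,\qquad\Phi(x)=\frac1{\mu(x)}\sum_{i\le\ell}t_ib_i.\tag{2.10}$$
Then $\Phi$ is a continuous retraction of $\{\mu>0\}$ onto $S$, and $\Phi(x)$ lies in every simplex of $K$ that contains $x$. Also $|\nabla\mu|\le C/d$ and $|\nabla\Phi|\le C/\mu$.

Suppose $\ell<n$. Under normalized Lebesgue measure on $[b_0,\dots,b_n]$, the point $\Phi$ is uniformly distributed on $[b_0,\dots,b_\ell]$. It is independent of $\mu$, whose density is $C\mu^\ell(1-\mu)^{n-\ell-1}$. Since $q<\ell+1$, it follows that
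$$\int_\sigma\mu^{-q}\,h\circ\Phi\,dx\le C\int_{S\cap\sigma}h\,d\omega\tag{2.11}$$
for each $n$-simplex $\sigma\in K$ and each $h\ge0$. If $\ell=n$, then $\mu=1$ and $\Phi=\mathrm{id}$, so (2.11) is trivial.

**Definition 2.3.** A *filling with constant $A$* is a triple $(L,f,\lambda)$. Here $L$ is a subcomplex of $K$, $f:S\to N$ is continuous, $\lambda:S\to\mathbb R$ is $1$-Lipschitz, and
$$0<\lambda\le\kappa d,\qquad|\nabla f|\le A/\lambda,\qquad|f-w|\le2\delta\ \text{ on }S\cap|L|.$$
Its *cost* is $\mathcal W(L)+\Lambda(\lambda)$, where
$$\mathcal W(L)=\sum_{\sigma\in K\setminus L}r_\sigma^{n-q},\qquad\Lambda(\lambda)=\int_S\big(\lambda^{-q}-(\kappa d)^{-q}\big)\,d\omega.$$

**Lemma 2.4 (Extension lemma).** *If there is a filling of finite cost with constant $A$, then $v$ has an extension $u$ with*
$$E_{s,p}(u)\le C(A)\big(E_{s,p}(v)+\mathcal W(L)+\Lambda(\lambda)\big).$$

*Proof.* Put $\rho=c_0\,\mu\cdot(\lambda\circ\Phi)$ on $\{\mu>0\}$, and $\rho=0$ elsewhere in $\mathbb R^n$. This function is continuous, and $|\nabla\rho|\le Cc_0$ where it is positive. For small $c_0$ it is therefore $1$-Lipschitz, and then $\rho\le d$. The set $\{\rho>0\}$ has full measure in $\Omega$. On it, the map $u_0=f\circ\Phi$ takes values in $N$ and satisfies $|\nabla u_0|\le CA/\rho$.

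Take the partition (2.8), with $\varepsilon$ so small that $u_0$ oscillates by at most $\delta$ on each $B_i$. Let $I=\{i:B_i\not\subset|L|\}$, and set
$$\tilde u=w+\sum_{i\in I}\psi_i\,(u_0(x_i)-w),\qquad u=P(\tilde u).$$
If $\rho(x)>0$, then $\tilde u(x)$ is a convex combination of $w(x)$ and of values $u_0(x_i)$ with $x\in B_i$. The weight of $w(x)$ vanishes unless $x\in|L|$. In that case $|w(x)-u_0(x)|\le3\delta$, by (2.7) and Definition 2.3. Thus $|\tilde u-u_0|\le3\delta$, and $u\in N$ a.e.

We have $u-P(w)=\sum_{i\in I}\varphi_i$, where
$$\varphi_i=\psi_i\int_0^1DP\big(w+t(\tilde u-w)\big)\,(u_0(x_i)-w)\,dt.$$
By (2.4) and (2.8), $|\nabla^jw|+|\nabla^j\tilde u|\le C\rho^{-j}$ for $j\le k$. So $\varphi_i\in C_c^\infty(B_i)$ and $|\nabla^j\varphi_i|\le Cr_i^{-j}$.

Let $\mathcal F$ be the family of $n$-simplices that meet some $B_i$ with $i\in I$. Each such ball meets a simplex $\sigma\notin L$ and lies within distance $r_\sigma/2$ of it. Hence $\sum_{\mathcal F}r_\sigma^{n-q}\le C\mathcal W(L)$. By bounded overlap and (2.11),
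$$\sum_{i\in I}r_i^{n-q}\le C\sum_{\sigma\in\mathcal F}\int_\sigma\rho^{-q}\,dx\le C\sum_{\sigma\in\mathcal F}\int_{S\cap\sigma}\lambda^{-q}\,d\omega\le C\big(\mathcal W(L)+\Lambda(\lambda)\big).$$
Lemma 2.2 now shows that $u-P(w)\in W_0^{s,p}$, and that the $p$-th power of its norm obeys the same bound. Lemma 2.1 finishes the proof. ∎

## 3. Proof of Theorem A

In this section $q<n$, so $1\le\ell\le n-1$. Assuming (c), we construct first a continuous map on $S$ and then a Lipschitz one. We use cellular approximation and the homotopy extension property as in [Ha].

Let $N'$ be obtained from $N$ by attaching cells of dimension at least $\ell+1$, so that $\pi_j(N')=0$ for all $j\ge\ell$. The pair $(N',N)$ is $\ell$-connected.

**Lemma 3.1.** *If (T) holds, then $\pi_{\ell-1}(N)=\pi_{\ell-1}(N')=0$, and every continuous map $\partial\Omega\to N'$ extends continuously to $\overline\Omega$. If $\Omega$ is a ball and $\pi_{\ell-1}(N)=0$, then (T) holds.*

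*Proof.* Assume (T). For $\ell=1$, the first assertion is connectedness. For $\ell\ge2$, choose an $\ell$-simplex of $\partial X$. Take a map on $(\partial X)^{\ell-1}$ that represents a given class on one facet of this simplex and is constant elsewhere. By (T), the class is zero.

Let $b:\partial\Omega\to N'$ be continuous. After a homotopy, it maps $(\partial X)^{\ell-1}$ into $N$. This restriction extends to $X^\ell$ by (T), and then to a map $b':X\to N'$. The maps $b$ and $b'|_{\partial X}$ agree on the $(\ell-1)$-skeleton, so they are homotopic in $N'$. Hence $b$ extends.

Now let $\Omega$ be a ball. Radial projection from an interior point outside $X^\ell$, followed by cellular approximation, gives a retraction of $X^\ell$ onto $(\partial X)^\ell$. If $\pi_{\ell-1}(N)=0$, every map on $(\partial X)^{\ell-1}$ extends to $(\partial X)^\ell$, and hence to $X^\ell$. ∎

**Lemma 3.2.** *If (T) holds, there are a subcomplex $L\subset K$ and a continuous map $f:S\to N$ such that*
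$$\mathcal W(L)\le CE_{s,p}(v),\qquad\operatorname{dist}(w,N)<\delta\text{ on }|L|,\qquad f=P(w)\text{ on }S\cap|L|.$$

*Proof. Step 1: pushing simplices towards the boundary.* Choose $t_0>0$ so that normal coordinates are valid up to distance $2t_0$ from $\partial\Omega$. Let $\pi$ be the nearest point projection onto $\partial\Omega$, and write $z_\theta=\pi(z)+\theta(z-\pi(z))$. Let $K_0$ consist of the simplices contained in $\{d<t_0\}$. For $|a|<\kappa$, define
$$H_a(y,\theta)=(y+d(y)a)_\theta\qquad(y\in|K_0|,\ 0<\theta\le1).$$
Put $e=\operatorname{dist}(w,N)^\tau$ and $\mathcal B=\{\operatorname{dist}(w,N)\ge\delta\}$. For a $j$-simplex $\sigma\in K_0$, set
$$n_a(\sigma)=\frac1{\mathcal H^j(\sigma)}\int_\sigma\int_0^1e(H_a(y,\theta))\,\theta^{-j-1}\,d\theta\,d\mathcal H^j(y).$$

Suppose that $H_a(y_0,\theta_0)\in\mathcal B$ for some $y_0\in\sigma$. The distance of this point from $\partial\Omega$ is comparable to $\theta_0r_\sigma$. By (2.7), $e\circ H_a\ge(\delta/2)^\tau$ on the set where
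$$y\in\sigma,\qquad|y-y_0|\le c\theta_0r_\sigma,\qquad(1-c)\theta_0\le\theta\le\theta_0.$$
So the range $\theta\le\theta_0$ contributes at least a fixed $c_1>0$ to $n_a(\sigma)$. This has two consequences.

(i) If $H_a(\sigma\times(0,1])$ meets $\mathcal B$, then $n_a(\sigma)\ge c_1$.

(ii) If $n_a(\sigma)<\infty$, then $H_a(\sigma\times(0,\theta_\sigma])$ misses $\mathcal B$ for some $\theta_\sigma>0$.

*Step 2: the choice of $a$.* Substitute $z=y+d(y)a$, and then $t=\theta d(z)$ in normal coordinates. This gives
$$\int_{|a|<\kappa}n_a(\sigma)\,da\le Cr_\sigma^{j+1-n}\int_{\{x\in\Omega:\ \operatorname{dist}(x,\sigma)\le2r_\sigma\}}e\,d^{-j-1}\,dx.\tag{3.1}$$
For $j\le\ell-1$ the right side is finite by (2.6), since $j+1\le q$.

For fixed $x$, the simplices with $\operatorname{dist}(x,\sigma)\le2r_\sigma$ satisfy $r_\sigma\ge d(x)/4$, and boundedly many of them lie in each dyadic range of $r_\sigma$. If $j\le\ell-2$, then $j+1<q$, so the sum of $r_\sigma^{j+1-q}$ over these simplices is at most $Cd(x)^{j+1-q}$. By (3.1), (2.6) and Fubini's theorem, we can fix $a$ such that
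$$n_a(\sigma)<\infty\ \text{ for all }\sigma\in K_0^{\ell-1},\qquad\sum_{\sigma\in K_0^{\ell-2}}r_\sigma^{n-q}n_a(\sigma)\le CE_{s,p}(v).\tag{3.2}$$

Mark every $\sigma\in K$ that meets $\mathcal B$. Also mark every $\sigma\in K_0^{\ell-2}$ for which $H_a(\sigma\times(0,1])$ meets $\mathcal B$. The sum of $r_\sigma^{n-q}$ over the marked simplices is at most $CE_{s,p}(v)$. For the first kind this follows from (2.6) and (2.7), and for the second from (i) and (3.2). Let $L_1$ consist of the simplices that contain no marked simplex. Then $\mathcal W(L_1)\le CE_{s,p}(v)$.

*Step 3: extension near the boundary.* By (ii) and local finiteness, there is a continuous $\theta:|K_0^{\ell-1}|\to(0,1]$ with $\theta\le\theta_\sigma$ on each $\sigma$. The map
$$F(y)=P\big(w(H_a(y,\theta(y)))\big)$$
is continuous and takes values in $N$. By Lemma 3.1, $\pi_j(N')=0$ for $j\ge\ell-1$. So $F$ extends to a map $|K_0|\to N'$.

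On $(L_1\cap K_0)^{\ell-2}$, the map $F$ is homotopic to $P(w)$. Indeed, we can increase $\theta$ to $1$ because these simplices are unmarked. We can then shrink $a$ to $0$, by (2.7). The obstructions to extending this homotopy over $L_1\cap K_0$ lie in $\pi_j(N')$ with $j\ge\ell-1$, so they vanish. Consequently the restriction of $P(w)$ to $L_1\cap K_0$ extends to a map $F_1:|K_0|\to N'$.

*Step 4: extension to the interior.* If $K=K_0\cup L_1$, take $L=L_1$ and glue $F_1$ to $P(w)$.

Otherwise $\mathcal W(L_1)\ge c$. Let $L$ consist of the simplices of $L_1$ contained in $\{d\le t_0/2\}$. Then
$$\mathcal W(L)\le\mathcal W(L_1)+C\le C\mathcal W(L_1).$$
The set $\{0<d\le t_0/2\}$ lies in $|K_0|$, and $\{d\ge t_0/2\}$ is diffeomorphic to $\overline\Omega$. By Lemma 3.1, the restriction of $F_1$ to the first set extends over the second.

In both cases we have a continuous map $\Omega\to N'$ equal to $P(w)$ on $|L|$. Since $(N',N)$ is $\ell$-connected, its restriction to $S$ can be deformed into $N$ relative to $S\cap|L|$. ∎

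**Lemma 3.3.** *If in addition $\pi_1(N),\dots,\pi_{\ell-1}(N)$ are finite, the map in Lemma 3.2 can be chosen with $|\nabla f|\le C/d$.*

*Proof.* Let $\Delta$ be the standard $j$-simplex, $j\ge1$. We claim that for every $A$ there is an $A'$ with the following property. If $h:\Delta\to N$ is continuous and $A$-Lipschitz on $\partial\Delta$, then $h|_{\partial\Delta}$ has an $A'$-Lipschitz extension. If $\pi_j(N)$ is finite, this extension can be taken homotopic to $h$ relative to $\partial\Delta$.

By the Arzelà–Ascoli theorem, there are finitely many $A$-Lipschitz maps $h_i:\partial\Delta\to N$ such that every such map is within $\delta$ of one of them. The set of relative homotopy classes of extensions of $h_i$ is empty or in bijection with $\pi_j(N)$. When it is nonempty, choose one Lipschitz extension. If $\pi_j(N)$ is finite, choose one in every class.

Suppose $|h-h_i|\le\delta$ on $\partial\Delta$. Attaching the uniformly Lipschitz collar $P((1-t)h+th_i)$ gives a bijection between the classes of extensions of $h_i$ and those of $h|_{\partial\Delta}$. Only finitely many extensions were chosen, so the claim follows.

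Apply the claim, after scaling, for $j=1,\dots,\ell-1$ in turn. At stage $j$, deform $f$ on each $j$-simplex outside $L$, relative to its boundary, to a $C_j/r_\sigma$-Lipschitz map. Keep $f$ fixed on $L^\ell$, where (2.4) applies, and extend the homotopy to $S$. Finally, replace $f$ on each $\ell$-simplex outside $L$ by a $C/r_\sigma$-Lipschitz extension of its boundary values. ∎

*Proof of Theorem A.* Assume (c). Then $\pi_{\ell-1}(N)=0$ by Lemma 3.1. Lemmas 3.2 and 3.3 give a filling $(L,f,\kappa d)$ with constant $C$ and cost at most $CE_{s,p}(v)$. Lemma 2.4 yields (b).

Every $g$ as in (a) is the trace of a datum, so (b) implies (a). Propositions A1 and A2 in Section 5 show that (a) implies (c). The statement about balls is contained in Lemma 3.1. ∎

## 4. Proof of Theorem B

We construct a filling from averages of $V$. The main point is to choose the radius of averaging so that the averages stay near $N$, while $\Lambda$ is bounded linearly by the energy.

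For $|a|<\kappa$, $y\in S$ and $0<t\le2\kappa d(y)$, let $V_a(y,t)$ be the mean of $V$ on $B(y+d(y)a,t)$. Since $V$ is bounded,
$$|V_a(y,t)-V_a(y',t')|\le C\,\frac{|y-y'|+|t-t'|}{t}\qquad\text{if }|y-y'|+|t-t'|\le t/2.\tag{4.1}$$
Put $D_a=\operatorname{dist}(V_a,N)$ and
$$J(a)=\int_S\int_0^{2\kappa d(y)}D_a(y,t)^\tau\,t^{-q-1}\,dt\,d\omega(y).$$

**Lemma 4.1.** *There is $a$ with $|a|<\kappa$ and $J(a)\le CE_{s',p'}(V)$.*

*Proof.* Write $z=y+d(y)a$. Since $V$ takes values in $N$, Jensen's inequality gives $D_a(y,t)^\tau\le C\,O(z,t)$, where
$$O(z,t)=t^{-2n}\int_{B(z,t)}\int_{B(z,t)}|V(x)-V(x')|^\tau\,dx\,dx'.$$
We have $da=d(y)^{-n}dz$. For fixed $z$, (2.9) shows that the $\omega$-integral of $d(y)^{-n}$ over $\{y:|y-z|<\kappa d(y)\}$ is bounded. Hence
$$\begin{aligned}\int_{|a|<\kappa}J(a)\,da&\le C\int_\Omega\int_0^{d(z)}O(z,t)\,t^{-q-1}\,dt\,dz\\&\le C\int_\Omega\int_\Omega|V(x)-V(x')|^\tau\int_{|x-x'|/2}^\infty t^{-n-q-1}\,dt\,dx\,dx'\le CG(V).\end{aligned}$$
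Now apply (2.1) with the exponents $(s',p')$. ∎

We fix this $a$.

**Lemma 4.2.** *There are a $1$-Lipschitz function $\lambda$ on $S$ and at most countably many points $y_i\in S$ such that*

*(i) $0<\lambda\le\kappa d$, and $D_a(y,\lambda(y))<\delta$ for all $y\in S$;*

*(ii) $\lambda=\kappa d$ outside $\bigcup_iB(y_i,2\kappa d(y_i))$;*

*(iii) $\Lambda(\lambda)+\sum_id(y_i)^{n-q}\le CJ(a)$.*

*Proof.* Start with $\lambda_0=\kappa d$. Given a positive $1$-Lipschitz function $\lambda_i\le\kappa d$, consider the relatively closed set
$$Z_i=\{y\in S:D_a(y,\lambda_i(y))\ge\delta\}.$$
If it is empty, stop. Otherwise choose $y_i\in Z_i$ with $d(y_i)$ maximal, and put
$$t_i=\lambda_i(y_i),\qquad\lambda_{i+1}(y)=\min\{\lambda_i(y),\ t_i/2+|y-y_i|\}.$$

We first count the steps. By (4.1), there is a fixed $0<\varepsilon<1/8$ such that $D_a\ge\delta/2$ on
$$R_i=\{(y,t):y\in S,\ |y-y_i|\le\varepsilon t_i,\ (1-\varepsilon)t_i\le t\le t_i\}.$$
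These sets lie in the domain of integration of $J(a)$, and they are pairwise disjoint. Indeed, suppose that $j>i$ and $R_i\cap R_j\ne\emptyset$. Then $t_j\ge(1-\varepsilon)t_i$ and $|y_j-y_i|\le3\varepsilon t_i$. This contradicts
$$t_j\le\lambda_{i+1}(y_j)\le t_i/2+|y_j-y_i|.$$
Using (2.9), $\ell\le q$ and $t_i\le d(y_i)$, we obtain
$$\sum_id(y_i)^{n-q}\le\sum_id(y_i)^{n-\ell}t_i^{\ell-q}\le CJ(a).\tag{4.2}$$

We next estimate the cost of one step. If $\lambda_{i+1}(y)<\lambda_i(y)$, then $|y-y_i|<\kappa d(y)$, and hence $y\in B(y_i,2\kappa d(y_i))$. At such a point, the Lipschitz bound $\lambda_i(y)\le t_i+|y-y_i|$ gives
$$\begin{aligned}\lambda_{i+1}(y)^{-q}-\lambda_i(y)^{-q}&\le(t_i/2+|y-y_i|)^{-q}-(t_i+|y-y_i|)^{-q}\\&\le Ct_i\,(t_i+|y-y_i|)^{-q-1}.\end{aligned}$$
The extra power of decay prevents a logarithmic loss when $q=\ell$. Summing over dyadic annuli and using (2.9), we get
$$\Lambda(\lambda_{i+1})-\Lambda(\lambda_i)\le Cd(y_i)^{n-\ell}t_i^{\ell-q}.\tag{4.3}$$

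If the process stops, let $\lambda$ be the last function. If it does not, then $d(y_i)\to0$ by (4.2). The sequence $\lambda_i$ is then eventually constant on each compact subset of $S$, and its limit $\lambda$ is positive and $1$-Lipschitz. By the maximality of $d(y_i)$, each $y\in S$ lies outside $Z_i$ for large $i$.

In both cases (i) and (ii) hold. Assertion (iii) follows from (4.2), (4.3) and monotone convergence. ∎

**Lemma 4.3.** *There is a filling with constant $C$ and cost at most $C(E_{s,p}(v)+E_{s',p'}(V))$.*

*Proof.* Set $f(y)=P(V_a(y,\lambda(y)))$. By Lemma 4.2 and (4.1), $f$ maps $S$ into $N$ and $|\nabla f|\le C/\lambda$. Let $L$ consist of the simplices $\sigma$ such that $|f-w|\le2\delta$ on $S\cap\sigma$. Only $\mathcal W(L)$ remains to be estimated.

For each $\sigma\notin L$, choose $y\in S\cap\sigma$ with $|f(y)-w(y)|>2\delta$. Then $|V_a(y,\lambda(y))-w(y)|>\delta$.

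If $\lambda(y)<\kappa d(y)$, then $\sigma$ meets one of the balls in Lemma 4.2(ii). Such simplices contribute at most $C\sum_id(y_i)^{n-q}\le CJ(a)$ to $\mathcal W(L)$.

If $\lambda(y)=\kappa d(y)$, then by (2.7) the mean of $|V-w|$ on $B_\sigma=B(y+d(y)a,\kappa d(y))$ exceeds $\delta/2$. Therefore
$$r_\sigma^{n-q}\le C\int_{B_\sigma}|V-w|^\tau d^{-q}\,dx.$$
The balls $B_\sigma$ have bounded overlap. Since $V-v$ has zero trace, (2.1), (2.3) and (2.6) give
$$\int_\Omega|V-w|^\tau d^{-q}\,dx\le C\big(E_{s,p}(v)+E_{s',p'}(V)\big).$$
Together with Lemmas 4.1 and 4.2, this bounds the cost. ∎

*Proof of Theorem B.* Apply Lemma 2.4 to the filling given by Lemma 4.3. ∎

**Remark 4.4.** If $q\ge n$, statement (a) of Theorem A holds if and only if every continuous map $\partial\Omega\to N$ extends continuously to $\overline\Omega$.

Indeed, (2.6) and (2.7) then force $\operatorname{dist}(w,N)<\delta$ near $\partial\Omega$. So $P(w)$ is smooth and $N$-valued on a collar, and the topological assumption lets us continue it smoothly inwards. Conversely, suppose that a smooth $g$ is a trace, and take $v$ smooth. In Lemma 4.3 we have $S=\Omega$, and only finitely many simplices lie outside $L$. Thus $f:\Omega\to N$ is continuous and is within $3\delta$ of $g\circ\pi$ near $\partial\Omega$. It follows that $g$ extends continuously.

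## 5. Appendix

We give the two examples that complete Theorem A, followed by an application to $Q$-minimizers. Here $1<q<n$.

**Proposition A1.** *Statement (a) of Theorem A implies (T).*

*Proof.* Let $Y=|(\partial X)^{\ell-1}|$, and let $b:Y\to N$ be continuous. After a homotopy, we may assume that $b$ is Lipschitz.

Formula (2.10), applied to $\partial X$ with $\ell-1$ in place of $\ell$, gives a retraction $\Phi_0:\partial\Omega\setminus Z\to Y$. Here $Z$ is a finite union of Lipschitz images of simplices of dimension $n-1-\ell$, and $|\nabla\Phi_0|\le C/\operatorname{dist}(\cdot,Z)$. Put $g_0=b\circ\Phi_0$.

Take the partition (2.8) for $\rho=\min\{1,\operatorname{dist}(\cdot,Z)\}$. For each ball that meets $\partial\Omega$, choose $\xi_i\in B_i\cap\partial\Omega$. Let $v_0=\sum\psi_i\,g_0(\xi_i)$, summed over these balls. Since $Z$ has codimension $\ell+1>q$ in $\mathbb R^n$, the function $\rho^{-q}$ is locally integrable. So $v_0\in W^{s,p}\cap L^\infty$ by Lemma 2.2.

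For small $\varepsilon$ we have $|v_0-g_0|\le\delta$ on $\partial\Omega\setminus Z$. Thus $v=P(v_0)$ is a datum. It is continuous off $Z$, and $|v-b|\le2\delta$ on $Y$. By (a) and Lemma 4.3, it has a filling $(L,f,\lambda)$ with $\mathcal W(L)<\infty$.

Let $\mathbf n$ be the inner normal, and define
$$\iota(\xi)=\pi(\xi+a)+\eta\,\mathbf n(\pi(\xi+a))\qquad(\xi\in Y).$$
By (2.5), there is $\varepsilon_1>0$ such that $|w\circ\iota-b|\le3\delta$ whenever $|a|<\varepsilon_1$ and $0<\eta<\varepsilon_1$.

A simplex $\sigma$ can meet $\iota(Y)$ only if $\eta/2\le r_\sigma\le\eta$. The set $Y$ is covered by $C\eta^{1-\ell}$ balls of radius $\eta$. Hence the set of $a$ for which $\iota(Y)$ meets $\sigma$ has measure at most
$$C\eta^{1-\ell}\eta^{n-1}\le Cr_\sigma^{n-q}.$$
The sum of these bounds over all $\sigma\notin L$ with $r_\sigma\le\eta$ tends to zero with $\eta$. We can therefore choose $\eta$ and $a$ so that $\iota(Y)$ meets only simplices of $L$.

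The map $\iota$ is homotopic in $\overline\Omega$ to the inclusion, so it extends to $X^\ell$. Composing with the retraction onto $\{d\ge\eta\}$, we get an extension $\iota:X^\ell\to\Omega$. Let $\iota':X^\ell\to S$ be a simplicial approximation of it. For $\xi\in Y$, the points $\iota(\xi)$ and $\iota'(\xi)$ lie in a common simplex of $L$. Hence $|f\circ\iota'-b|\le6\delta$ on $Y$. So $b$ is homotopic to $f\circ\iota'|_Y$, and it extends to $X^\ell$. ∎

**Proposition A2.** *If $\pi_j(N)$ is infinite for some $1\le j\le\ell-2$, then statement (a) of Theorem A fails.*

*Proof.* Take the least such $j$, and fix $y_0\in N$. For each integer $m\ge1$, we first construct a smooth $h_m:\mathbb R^j\to N$ with two properties:

- $h_m=y_0$ outside $B_1^j$, and $|\nabla^ih_m|\le C_im^i$ for all $i$;
- every smooth map of a disc representing the class of $h_m$ in $\pi_j(N,y_0)$ has $j$-volume at least $cm^j$.

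If $j=1$, the universal cover $\tilde N$ is noncompact. Join two lifts of $y_0$, at a distance between $m$ and $m+C$, by a minimizing geodesic. Project it to $N$, and traverse it by means of a fixed smooth step function. Unit speed geodesics of $N$ have bounded derivatives of all orders, so both properties hold.

If $j\ge2$, then $\tilde N$ is compact and its homotopy groups below degree $j$ are finite. By Serre's finite generation and rational Hurewicz theorems [S], some class in $\pi_j(\tilde N)$ has nonzero period against a closed $j$-form. Place $m^j$ disjoint copies of a smooth representative, scaled by $c/m$, in $B_1^j$, and project to $N$. Integrating the form over a lift gives the volume bound.

Let $B_2^+\subset\mathbb R^{j+1}$ be the upper half ball. We claim that every $U\in W^{1,q}(B_2^+,N)$ with trace $h_m$ on the flat part satisfies
$$\int_{B_2^+}|\nabla U|^q\ge cm^q.\tag{5.1}$$
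Since $q>j+1$, we can approximate $U$ uniformly and in $W^{1,q}$ by smooth $N$-valued maps with the same values on the flat part. So we may assume that $U$ is smooth. For $1<r<2$, its restriction to the hemisphere of radius $r$ represents the class of $h_m$. Integrating the volume bound in $r$ gives $\int|\nabla U|^j\ge cm^j$. Hölder's inequality then gives (5.1).

For $x=(x',x'')\in\mathbb R^{j-1}\times\mathbb R^{n-j}$, put
$$g_m(x)=h_m(x',|x''|-3),\qquad v_m(x,t)=(g_m(x)-y_0)\chi(mt),$$
where $\chi\in C_c^\infty(-1,1)$ and $\chi(0)=1$. Slicing in polar coordinates for $x''$ and using (5.1), we see that every $N$-valued $W^{1,q}$ extension of $g_m$ to $B_5^+\subset\mathbb R^n$ has energy at least $cm^q$. On the other hand, $v_m$ is a sum of at most $Cm^{n-1}$ bumps as in Lemma 2.2, on balls of radius $1/m$ contained in $B_7$.

Let $m_i=2^i$ and $R_i=c\,m_i^{-q/(n-q)}$. For small $c$, a compact part of a boundary chart contains disjoint balls $B(z_i,7R_i)$ centred on the flat boundary. In this chart set
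$$v=y_0+\sum_iv_{m_i}\Big(\frac{\cdot-z_i}{R_i}\Big),$$
and set $v=y_0$ elsewhere. Since
$$\sum_im_i^{n-1}(R_i/m_i)^{n-q}\le C\sum_im_i^{-1}<\infty,$$
Lemma 2.2 shows that $v$ is a datum both in $W^{s,p}$ and in $W^{1,q}$.

If (a) held, Theorem B would give $U\in W^{1,q}(\Omega,N)$ with the trace of $v$. But then
$$\int_\Omega|\nabla U|^q\ge c\sum_iR_i^{n-q}m_i^q=\infty,$$
which is a contradiction. ∎

For an integer $m$, call $u\in W^{m,p}(\Omega,N)$ a *$Q$-minimizer* if
$$\int_B|\nabla^mu|^p\le Q\int_B|\nabla^mU|^p$$
for every ball $B\subset\Omega$ and every $U\in W^{m,p}(B,N)$ with $U-u\in W_0^{m,p}(B)$. Minimizing biharmonic and polyharmonic maps are examples. The hole-filling argument of [HKL] and [HW] now applies to targets that need not be highly connected.

**Proposition A3.** *Let $1<mp<n$. Suppose that $\pi_j(N)$ is finite for $1\le j\le[mp]-2$ and that $\pi_{[mp]-1}(N)=0$. Then every $Q$-minimizer satisfies*
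$$R^{mp-n}\int_{B(x,R/2)}|\nabla^mu|^p\le C(n,m,p,Q,N)\qquad\text{whenever }B(x,R)\subset\Omega.$$

*Proof.* By scaling, assume $B(x,R)=B_1$. For $1/2\le t<r\le1$, take a smooth $\zeta$ with $\zeta=0$ on $B_t$, $\zeta=1$ near $\partial B_r$ and $|\nabla^j\zeta|\le C(r-t)^{-j}$. Then $\zeta u$ is a datum on $B_r$, and $P(\zeta u)=u$ near $\partial B_r$. Theorem A(b), $Q$-minimality and interpolation on the annulus give
$$\int_{B_t}|\nabla^mu|^p\le C\|\zeta u\|^p_{W^{m,p}(B_r)}\le C_1\int_{B_r\setminus B_t}|\nabla^mu|^p+C(r-t)^{-mp}.$$
Add $C_1\int_{B_t}|\nabla^mu|^p$ to both sides and divide by $1+C_1$. The iteration lemma [Gi, Ch. V, Lemma 3.1] gives the result. ∎
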